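\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{\textsc{Q.E.D.}}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\mab}{\mathcal{M}_{\alpha}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title{A converse to K\"ahler slope stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that, under explicit inequalities between intersection numbers, the
twisted constant scalar curvature K\"ahler (cscK) equation is solvable if and
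only if the Ross--Thomas polynomial of a single smooth divisor is positive. The
result holds in every dimension, for transcendental classes, and without any
symmetry.

The inequalities are satisfied when the twist is large and the class is near a
simple divisorial wall of the J-equation. This locates exactly a part of the
boundary of the cscK locus for many manifolds with ample canonical bundle.

We also answer a question of Stoppa: Fine's twisted equation on the base of a
holomorphic submersion is not necessary for the existence of cscK metrics in
adiabatic classes. A counterexample is given by a product of three curves.
\end{abstract}

\section{Introduction}
Which K\"ahler classes contain a cscK metric? In the absence of holomorphic
vector fields there is now an answer in terms of uniform K-stability, through
the work of Chen--Cheng \cite{CC}, Li \cite{Li}, Boucksom--Jonsson \cite{BJ},
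Darvas--Zhang \cite{DZ} and Trusiani \cite{Tr1,Tr2}. This condition involves
all degenerations of the manifold and can seldom be checked. In their discussion
of Liu's example \cite{Liu}, Tian--Zhang \cite{TZ} single out the search for
computable criteria as an urgent problem.

Two tests based on intersection numbers are available. Slope stability, due to
Ross--Thomas \cite{RT} and extended to K\"ahler classes and twisted equations by
Stoppa \cite{St}, is necessary. It is not sufficient in general \cite{PR}.
G.~Chen's numerical criterion for the J-equation \cite{GC}, conjectured by
Lejmi--Sz\'ekelyhidi \cite{LS}, yields a sufficient condition when the canonical
class is ample. The two tests do not meet: the second stops applying strictly
before the first gives an obstruction. Sufficiency of slope-type conditions has
been established for manifolds with a special structure, such as admissible
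projective bundles \cite{ACGT} and adiabatic classes on projectivised vector
bundles \cite{OS}.\\

In this paper we close the gap between the two tests when the instability is
carried by one smooth divisor, on an otherwise arbitrary compact K\"ahler
manifold. It is the slope inequality that turns out to be sharp. The precise
statement is Theorem \ref{main}, and Theorem \ref{large} shows that its
hypotheses hold in a natural asymptotic regime.

An exact criterion also allows one to decide borderline cases which are out of
reach of perturbation arguments. We use it in this way in Theorem
\ref{adiabatic} and Corollary \ref{question}, which settle the question on
adiabatic limits left open in \cite[Section 4]{St}.

\subsection{Slopes.}
Let $M$ be a compact connected K\"ahler manifold of dimension $n\geq 2$, let
$\Om$ be a K\"ahler class, and let $\alpha$ be a K\"ahler form or zero. We study
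the twisted cscK equation of Fine \cite{F1,F2} and Song--Tian \cite{ST},
\begin{equation}\label{twist}
S(\om)-\Lambda_\om\alpha=-c,\qquad \om\in\Om .
\end{equation}
We take $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\Ric(\om)\in c_1(M)$, and
use the same letter for a divisor and its class. Subvarieties are always
irreducible and of positive dimension. The \emph{slope} of a $k$-dimensional
subvariety $V$ with respect to a real $(1,1)$-class $\gamma$ is
\[
\mu(V;\Om,\gamma)=\frac{k\,\gamma\cdot\Om^{k-1}\cdot V}{\Om^k\cdot V}.
\]
With $\chi=K_M+[\alpha]$, the constant in \eqref{twist} is $c=\mu(M;\Om,\chi)$.

\begin{definition}
A pair $(\Om,\gamma)$ on a compact K\"ahler manifold $Y$ is \emph{J-nef} if
$\gamma$ is nef and $\mu(V;\Om,\gamma)\leq\mu(Y;\Om,\gamma)$ for all
subvarieties $V$. It is \emph{J-positive} if $\gamma$ is K\"ahler and
$\sup_{V\neq Y}\mu(V;\Om,\gamma)<\mu(Y;\Om,\gamma)$.
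\end{definition}

Let $D\subset M$ be a smooth connected divisor. Put $\Om_y=\Om-yD$ and
$p(y)=\Om_y^{n-1}\cdot D/(n-1)!$.

\begin{definition}
For a real number $a$ let
\[
\F_a(x)=\int_0^x\left(\frac{(\chi+aD)\cdot\Om_y^{n-1}}{(n-1)!}
-c\,\frac{\Om_y^n}{n!}\right)dy .
\]
We call $\F=\F_1$ the \emph{slope polynomial} of $D$.
\end{definition}

Up to a positive factor, $\F(x)$ is the twisted Donaldson--Futaki invariant of
the deformation to the normal cone of $D$ with parameter $x$. Slope
semistability with respect to $D$ means that $\F(x)\geq0$ whenever $x>0$ and
$\Om_x$ is K\"ahler. Observe that $\F_a(0)=0$, $\F_a'(0)=a\,p(0)$, and
\begin{equation}\label{derivatives}
\begin{aligned}
\F_a'(y)&=\big(\mu(M;\Om_y,\chi+aD)-c\big)\,\Om_y^n/n!,\\
\F_a''(y)&=\big(c-\mu(D;\Om_y,\chi+aD)\big)\,p(y).
\end{aligned}
\end{equation}

\subsection{The criterion.}
\begin{theorem}[Numerical criterion]\label{main}
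Let $\lambda>0$ be such that $\Om_\lambda$ is K\"ahler and
$\mu(M;\Om_\lambda,\chi)>c$. Suppose that for all $0\leq y\leq\lambda$ and
$0\leq a\leq1$ the class $\gamma=\chi+aD$ is K\"ahler and satisfies
\begin{enumerate}
\item[(i)] $\mu(V;\Om_y,\gamma)\leq c$ for every subvariety $V$ other than $M$
and $D$;
\item[(ii)] $(\Om_y,\gamma-\delta\Om_y)$ is J-nef on $D$, where
$\delta=(n-1)\max\{\mu(D;\Om_y,\gamma)-c,0\}$.
\end{enumerate}
Then \eqref{twist} is solvable in $\Om$ if and only if
\[
\F(x)>0\quad\text{for all }0<x\leq\lambda .
\]
\end{theorem}
The proof occupies Section \ref{proof}.

\begin{remark}
Condition (i) says that $D$ is the only subvariety whose slope may be too large.
Condition (ii) says that the excess of $D$ is small compared with the stability
of $D$ itself. Both are inequalities between intersection numbers. Nothing is
assumed about automorphisms, about the existence of special metrics on $D$, or
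about proportionality of $\Om|_D$ and the normal bundle.
\end{remark}

\subsection{Large twists.}
Fix a K\"ahler class $\beta$ and take $\alpha\in t\beta$. If $(\Om,\beta)$ is
J-positive then \eqref{twist} is solvable for large $t$, by \cite{GC} and
Hashimoto's theorem \cite{H}. We describe what happens where J-positivity is
lost.

\begin{definition}
A K\"ahler class $\Om^*$ lies on a \emph{simple wall} for $(\beta,D)$ if
\[
\sup_{V\neq M,D}\mu(V;\Om^*,\beta)<\mu(D;\Om^*,\beta)=\mu(M;\Om^*,\beta)
\]
and the number $\nu=-\frac{d}{dy}\big|_{y=0}\,\mu(D;\Om^*-yD,\beta)$ is positive.
\end{definition}

\begin{theorem}\label{large}
Let $\Om^*$ lie on a simple wall for $(\beta,D)$. There are $\lambda,t_0>0$ and
a neighbourhood $U$ of $\Om^*$ such that the hypotheses of Theorem \ref{main}
hold for all $\Om\in U$, $t\geq t_0$ and all K\"ahler forms $\alpha\in t\beta$.
Thus \eqref{twist} is solvable if and only if $\F>0$ on $(0,\lambda]$.

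Put $e=\mu(D;\Om,\beta)-\mu(M;\Om,\beta)$. Given $\eta>0$, after shrinking $U$
and increasing $t_0$, the equation is solvable if
$e\leq(1-\eta)\sqrt{8\nu/3t}$ and is not solvable if
$e\geq(1+\eta)\sqrt{8\nu/3t}$.
\end{theorem}

The twist can be removed by passing to a cover.

\begin{corollary}\label{cover}
Suppose in addition that $\beta$ is the class of an ample line bundle. Let $t$ be
a large integer and let $f\colon M'\to M$ be the double cover branched along a
general member of $|2t\beta|$. Then $K_{M'}$ is ample, and for $\Om\in U$ the
class $f^*\Om$ contains a cscK metric if and only if $\F>0$ on $(0,\lambda]$.
\end{corollary}

These results are proved in Section \ref{twists}. In \ref{blowups} we show that
the blow-up of any compact K\"ahler manifold along any connected submanifold of
codimension at least two has a simple wall.

\subsection{Adiabatic classes.}
Let $\pi\colon X\to B$ be a holomorphic submersion of compact K\"ahler manifolds
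with cscK fibres, and consider the classes $\Om_X+r\pi^*\Om$, where $\Om_X$ is
relatively K\"ahler and $\Om$ is K\"ahler on $B$. The family determines a
semipositive form $\alpha$ on $B$. Fine \cite{F2} proved, in the absence of
holomorphic vector fields, that a solution of \eqref{twist} in $\Om$ produces
cscK metrics on $X$ for $r\gg0$. Stoppa \cite[Section 4]{St} asked whether such a
solution is also necessary. Twisted K-semistability of the base is known to be
necessary \cite{DR}.

Adding a class pulled back from $B$ to $\Om_X$ has the effect of perturbing
$\Om$, which makes the question degenerate. We remove this freedom by a
normalisation. Let $B$ be a surface, let the fibres be connected curves of genus
$g\geq2$, put $d=2g-2$, and assume
\begin{equation}\label{normalisation}
\pi_*\Om_X=d,\qquad \pi_*\Om_X^2=0 .
\end{equation}
Define the intersection number
\[
\Theta=3K_{X/B}\cdot\Om_X^2-\Om_X^3 .
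\]
In the next statement $\chi$, $c$ and $\F$ refer to $(B,\Om,[\alpha])$ and to a
smooth connected curve $D\subset B$.

\begin{theorem}\label{adiabatic}
Suppose that
\begin{enumerate}
\item[(a)] the cubic $\F$ has a double root $x_*>0$, and $c\,\Om_{x_*}-\chi-D$ is
K\"ahler;
\item[(b)] $K_B$ and $K_B+D$ are ample, and
$(K_B+D)\cdot D>2(\chi+D-c\,\Om)\cdot D$.
\end{enumerate}
Then, for all sufficiently large $r$, the class $\Om_X+r\pi^*\Om$ contains a cscK
metric if and only if $\Theta>0$, or $\Theta=0$ and $\Om_X^3<0$.
\end{theorem}

\begin{corollary}\label{question}
There are curves $C,C',\Sigma$ of genus at least two, a rational class $\Om_X$ on
$X=C\times C'\times\Sigma$ satisfying \eqref{normalisation} for the projection to
$B=C\times C'$, and a K\"ahler class $\Om$ on $B$, with the following properties.
Fine's form $\alpha$ is K\"ahler, equation \eqref{twist} has no solution in $\Om$,
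and $\Om_X+r\pi^*\Om$ contains a cscK metric for all large $r$.
\end{corollary}

See Section \ref{submersions} and \ref{curves} for the proofs.

\subsection{Slicing the K-energy.}
The proof of Theorem \ref{main} is a lower bound for the K-energy. Given a
potential $\ph$, we consider the largest potential below $\ph$ with Lelong number
$y$ along $D$, remove the pole, and restrict to $D$. This gives a family of
potentials on $D$ which is concave in $y$. Lemma \ref{slicing} expresses the
energy of $\ph$ through the energies of these slices. Once the stability of $D$
has been used, only the mean value of each slice remains. This is a concave
function of one variable, and its second derivative is paired with $\F_a$.

The envelopes are those of Ross--Witt Nystr\"om \cite{RWN}, and the energy
identity in Lemma \ref{slicing} is a version of Witt Nystr\"om's Chebyshev
transform \cite{WN}. Refining a stability problem along a divisor is the idea
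behind the Abban--Zhuang method for Fano varieties \cite{AZ}. The final
integration by parts is familiar from the Calabi ansatz, where $\F/p$ is the
momentum profile \cite{ACGT}.

Our converse is a partial one. We prove nothing about instabilities carried by
singular divisors, by several divisors, or by subvarieties of higher codimension.

\section{Energy functionals}
Let $Y$ be a compact K\"ahler manifold of dimension $m$. Consider pairs
$P_i=(\theta_i,\psi_i)$, with $\theta_i$ a smooth closed real $(1,1)$-form and
$\psi_i$ a difference of bounded quasi-plurisubharmonic functions. Put
$T_i=\theta_i+dd^c\psi_i$. Products of such currents are taken in the sense of
Bedford--Taylor; we refer to \cite{GZ} for the pluripotential theory used below.
The pairing
\[
\langle P_0,\dots,P_m\rangle_Y=\sum_{i=0}^m\int_Y\psi_i\,
T_0\wedge\dots\wedge T_{i-1}\wedge\theta_{i+1}\wedge\dots\wedge\theta_m
\]
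is multilinear and, by integration by parts, symmetric. It satisfies
$\langle(0,f),P_1,\dots,P_m\rangle_Y=\int_YfT_1\wedge\dots\wedge T_m$.

For a K\"ahler form $\om$, a closed form $\gamma$ and a bounded $\om$-psh function
$\psi$ we set
\[
E(\psi)=\frac{\langle(\om,\psi)^{m+1}\rangle_Y}{(m+1)!},\qquad
E_\gamma(\psi)=\frac{\langle(\gamma,0),(\om,\psi)^m\rangle_Y}{m!},
\]
\[
J(\psi)=\int_Y\psi\,\frac{\om^m}{m!}-E(\psi),\qquad
J_\gamma=E_\gamma-\mu(Y;[\om],[\gamma])\,E .
\]
Changing $\gamma$ within its class changes $E_\gamma$ by a bounded amount. The
functional $J_\om$ is Aubin's $I-J$, so we have the standard inequalities
\begin{equation}\label{aubin}
0\leq\tfrac1mJ\leq J_\om\leq mJ,\qquad
J(\psi)\leq\int_Y(\sup\psi-\psi)\,\frac{\om_\psi^m}{m!}.
\end{equation}
We also use repeatedly that the mean value of an $\om$-psh function with respect
to a smooth volume form differs from its supremum by a bounded amount, uniformly
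when the forms vary in a compact family.

\begin{theorem}[G.~Chen \cite{GC}]\label{gaochen}
If $\gamma$ is a K\"ahler form and $(\Om,[\gamma])$ is J-positive, there is a
K\"ahler form $\om\in\Om$ for which $\Lambda_\om\gamma$ is constant.
\end{theorem}

Such a solution minimises $J_\gamma$, by convexity along geodesics \cite{XC}. It
depends continuously on the data, by the implicit function theorem.

\begin{lemma}\label{jnef}
Let $(\om_y,\gamma_y)$ be a continuous family of closed forms, parametrised by a
compact interval, with $\om_y$ K\"ahler and $([\om_y],[\gamma_y])$ J-nef. For every
$\eps>0$ there is $C$ such that
\[
J_{\gamma_y}(\psi)\geq-\eps J(\psi)-C
\]
for all $y$ and all bounded $\om_y$-psh functions $\psi$.
\end{lemma}
\begin{proof}
Adding $\eps'[\om_y]$ to $[\gamma_y]$ raises the slope of a $k$-dimensional
subvariety by $k\eps'$, and so produces a J-positive pair. By Theorem
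\ref{gaochen} and the remarks following it, $J_{\gamma_y}+\eps'J_{\om_y}$ is
bounded below on smooth potentials, locally uniformly in $y$. The bound extends to
bounded potentials by decreasing approximation. Take $\eps'=\eps/m$ and use
\eqref{aubin}.
\end{proof}

We return to $M$. By the Chen--Tian formula the twisted K-energy is
\[
\mab(\ph)=\int_M\log\frac{\om_\ph^n}{\om^n}\,\frac{\om_\ph^n}{n!}
+E_{\alpha-\Ric(\om)}(\ph)-cE(\ph).
\]
It is \emph{coercive} if $\mab\geq\sigma J-C$ for some $\sigma>0$.

\begin{theorem}[Chen--Cheng \cite{CC}, Berman--Darvas--Lu \cite{BDL}]\label{cc}
Suppose that $\alpha$ is K\"ahler, or that $\alpha=0$ and $M$ has no nonzero
holomorphic vector fields. Then \eqref{twist} is solvable in $\Om$ if and only if
$\mab$ is coercive.
\end{theorem}

Whenever we apply this with $\alpha=0$ the canonical bundle will be ample, so that
there are no vector fields.

Let $s$ be the canonical section of $\mathcal{O}(D)$. Choose a Hermitian metric
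with curvature $\theta$ and $|s|\leq1$, and put $\ell=\log|s|^2$. Then
$dd^c\ell=[D]-\theta$, and integration by parts gives the restriction formula
\begin{equation}\label{restriction}
\begin{split}
\langle(\theta,0),P_1,\dots,P_n\rangle_M={}&\langle P_1,\dots,P_n\rangle_D
-\int_M\ell\,T_1\wedge\dots\wedge T_n\\
&+\int_M\ell\,\theta_1\wedge\dots\wedge\theta_n .
\end{split}
\end{equation}
Writing $E^D$ for the energy on $D$, we get in particular
\begin{equation}\label{logterm}
-\int_M\ell\,\frac{\om_\ph^n}{n!}=E_\theta(\ph)-E^D(\ph|_D)+\text{const}.
\end{equation}

\begin{lemma}\label{entropy}
Let $0\leq a<1$ and let $\gamma$ be a closed form in the class $\chi+aD$. There
are $\sigma,C>0$ such that
\[
\mab(\ph)\geq\sigma J(\ph)+E_\gamma(\ph)-cE(\ph)-aE^D(\ph|_D)-C .
\]
\end{lemma}
\begin{proof}
The function $|s|^{-2a}$ lies in $L^q$ for some $q>1$. By H\"older's inequality
and the uniform integrability of $\om$-psh functions there is $\sigma>0$ with
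$\int_Me^{\sigma(\sup\ph-\ph)-a\ell}\om^n\leq C$ for all $\ph$. Jensen's inequality
then gives
\[
\int_M\log\frac{\om_\ph^n}{\om^n}\,\frac{\om_\ph^n}{n!}\geq
\int_M\big(\sigma(\sup\ph-\ph)-a\ell\big)\frac{\om_\ph^n}{n!}-C .
\]
Now apply \eqref{aubin} and \eqref{logterm}.
\end{proof}

\section{Proof of the criterion}\label{proof}
Suppose that $\Om_{x_1}$ is K\"ahler, $x_1>0$. Pick K\"ahler forms $\om\in\Om$ and
$\om'\in\Om_{x_1}$, and choose the metric on $\mathcal{O}(D)$ so that
$\theta=(\om-\om')/x_1$. Then $\om_y=\om-y\theta$ is K\"ahler for $0\leq y\leq x_1$.
A superscript $y$ will indicate a functional on $(M,\om_y)$, and a superscript
$D,y$ a functional on $(D,\om_y|_D)$.

We start with the easy direction. It is the strict form of the obstruction of
\cite{RT,St}, and we use essentially the same family of metrics as \cite{St}.

\begin{proposition}\label{necessity}
If $\mab$ is coercive, $x>0$ and $\Om_x$ is K\"ahler, then $\F(x)>0$.
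\end{proposition}
\begin{proof}
Take $x_1\geq x$ and $\ph_t=x\log(|s|^2+e^{-t})$. In terms of the function
$y=x|s|^2/(|s|^2+e^{-t})$ we have, away from $D$,
\[
\dot\ph_t=y-x,\qquad \om_{\ph_t}=\om_y+dy\wedge d^c\ell .
\]
The last term is semipositive, has rank at most one, and is bounded by
$C|s|^{-2}\om$. So $\om_{\ph_t}$ is K\"ahler and $\om_{\ph_t}^n\leq Ce^{-\ell}\om^n$.
Since $\ph_t|_D=-xt$, formula \eqref{logterm} gives
\[
\mab(\ph_t)\leq E_\gamma(\ph_t)-cE(\ph_t)+x\,p(0)\,t+C,\qquad\gamma\in\chi+D .
\]
As $t\to\infty$ the function $y-x$ tends to zero boundedly on $M\setminus D$, and
each level set of $y$ is a circle bundle shrinking to $D$. Integrating first over
the level sets we find
\begin{align*}
\frac{d}{dt}E(\ph_t)&\to\int_0^x(y-x)\,p(y)\,dy,\\
\frac{d}{dt}E_\gamma(\ph_t)&\to\int_0^x(y-x)\,\mu(D;\Om_y,\chi+D)\,p(y)\,dy .
\end{align*}
By \eqref{derivatives} and Taylor's formula, $\mab(\ph_t)\leq t\F(x)+o(t)$. On the
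other hand $\int_M\ph_t\,\om^n$ is bounded, so $J(\ph_t)/t$ tends to
$\int_0^x(x-y)p(y)\,dy>0$. Coercivity forces $\F(x)>0$.
\end{proof}

Now let $\ph$ be any smooth K\"ahler potential for $\om$ with $\sup\ph=0$. For
$0\leq y\leq x_1$ define
\[
\psi_y=\sup\{\psi\ \om_y\text{-psh}:\ \psi\leq\ph-y\ell\},\qquad
\rho_y=\psi_y|_D .
\]
Below, $C$ denotes constants independent of $\ph$, and $C_\ph$ constants which may
depend on it.

\begin{lemma}\label{envelopes}
The function $\psi_y$ is $\om_y$-psh, $\psi_0=\ph$, and
$\inf\ph\leq\psi_y\leq C$. Moreover
\begin{enumerate}
\item[(1)] $(\om_y+dd^c\psi_y)^n$ is carried by the set $\{\psi_y=\ph-y\ell\}$;
\item[(2)] $\psi_{y'}+(y'-y)\ell\leq\psi_y$ for $y\leq y'$;
\item[(3)] $y\mapsto\psi_y$ is pointwise concave, and is continuous on $[0,x_1)$
for the uniform norm.
\end{enumerate}
\end{lemma}
\begin{proof}
The constant $\inf\ph$ is a competitor. Every competitor is at most $-y\ell$, so
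its mean value, and hence its supremum, is at most $C$. We may therefore truncate
the obstacle $\ph-y\ell$ at a large constant and regard it as a continuous
function. It follows that $\psi_y$ is itself a competitor, and (1) is the usual
property of envelopes.

The left hand side of (2) is a competitor for $\psi_y$. Concavity holds because
$\om_y$ and the obstacle are affine in $y$. Together with the two-sided bound it
gives continuity on $(0,x_1)$, as well as $\psi_y\geq\ph-C_\ph y$. Finally, apply
the sub-mean value inequality on small coordinate balls to $\psi_y\leq\ph-y\ell$.
As $\ph$ is uniformly continuous and $\ell$ is integrable, we get
$\psi_y\leq\ph+o(1)$ uniformly as $y\to0$.
\end{proof}

The next lemma is the key point. The energy $E$ is recovered from the slices,
while the twisted energy can only decrease.

\begin{lemma}[Slicing]\label{slicing}
Let $0<x<x_1$ and let $\gamma$ be a semipositive closed form. Then
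\begin{align}
&\Big|E(\ph)-E^x(\psi_x)-\int_0^xE^{D,y}(\rho_y)\,dy\Big|\leq C,\label{sliceE}\\
&E_\gamma(\ph)\geq E^x_\gamma(\psi_x)+\int_0^xE_\gamma^{D,y}(\rho_y)\,dy-C.
\label{sliceG}
\end{align}
\end{lemma}
\begin{proof}
Subdivide $[0,x]$ into intervals of length $\eps$, and let $[y,y']$ be one of them.
Write $P=(\om_y,\psi_y)$, $P'=(\om_{y'},\psi_{y'})$, and let $T,T'$ be the
corresponding positive currents. Put
\[
u=\psi_y-\psi_{y'},\qquad f=u-\eps\ell .
\]
Then $f\geq0$ by Lemma \ref{envelopes}(2). By (3), $\|u\|_\infty=o(1)$ as
$\eps\to0$, uniformly over the subdivision. We have $P-P'=\eps(\theta,0)+(0,u)$. So
if each of $P_1,\dots,P_n$ is one of $P$, $P'$, $(\gamma,0)$, then
\eqref{restriction} gives
\begin{equation}\label{step}
\langle P-P',P_1,\dots,P_n\rangle_M=\int_Mf\,T_1\wedge\dots\wedge T_n
+\eps\langle P_1,\dots,P_n\rangle_D+\eps R,
\end{equation}
where $R=\int_M\ell\,\theta_1\wedge\dots\wedge\theta_n$ is bounded independently of
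$\ph$. In the pairing on $D$ we may replace $P'$ by $P$ at the cost of an error
$C_\ph(\eps+\|u\|_\infty)=o(1)$.

Expand $P^n-P'^n=(P-P')\sum_{j=0}^{n-1}P^jP'^{\,n-1-j}$, and apply \eqref{step} with
one entry equal to $(\gamma,0)$. The integrals of $f$ are nonnegative, so
\[
E^y_\gamma(\psi_y)-E^{y'}_\gamma(\psi_{y'})\geq
\eps E^{D,y}_\gamma(\rho_y)-C\eps-o(\eps).
\]
Summing over the subdivision and letting $\eps\to0$ proves \eqref{sliceG}. Note
that the integrand is continuous in $y$, again by (3).

The same computation for $P^{n+1}-P'^{\,n+1}$ proves \eqref{sliceE}, provided that
the nonnegative numbers
\[
A_j=\int_Mf\,T^j\wedge T'^{\,n-j},\qquad0\leq j\leq n,
\]
are $o(\eps)$. By (1), $T'^n$ is carried by the set where $\psi_{y'}=\ph-y'\ell$,
and there $f=\psi_y-\ph+y\ell\leq0$. Hence $A_0=0$. With
$W=T^j\wedge T'^{\,n-1-j}$ we have
\begin{align*}
A_{j+1}-A_j&=\int_M(u-\eps\ell)(\eps\theta+dd^cu)\wedge W\\
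&=\int_Mu\,dd^cu\wedge W+2\eps\int_Mu\,\theta\wedge W-\eps\int_DuW
-\eps^2\int_M\ell\,\theta\wedge W .
\end{align*}
The first term is nonpositive. The next two are bounded by $C\eps\|u\|_\infty$. The
last is bounded by $C_\ph\eps^2$, by the Chern--Levine--Nirenberg inequality. Thus
$A_j=o(\eps)$ for all $j$, uniformly over the subdivision.
\end{proof}

\begin{proposition}\label{sufficiency}
Let $0<a<1$ and $x>0$, and suppose that $\Om_x$ and $\chi+aD$ are K\"ahler. Assume
that
\begin{enumerate}
\item[(1)] $\F_a\geq0$ on $[0,x]$ and $\F_a(x)=\F_a'(x)=0$;
\item[(2)] $(\Om_x,\chi+aD)$ is J-nef on $M$;
\item[(3)] condition (ii) of Theorem \ref{main} holds for this $a$ and all
$0\leq y\leq x$.
\end{enumerate}
Then $\mab$ is coercive.
\end{proposition}
\begin{proof}
Choose $x_1>x$ with $\Om_{x_1}$ K\"ahler, and a K\"ahler form $\gamma\in\chi+aD$. Let
$\sup\ph=0$. By Lemmas \ref{entropy} and \ref{slicing},
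\begin{equation}\label{three}
\begin{split}
\mab(\ph)\geq{}&\sigma J(\ph)+\big(E^x_\gamma-cE^x\big)(\psi_x)
+\int_0^x\big(E^{D,y}_\gamma-cE^{D,y}\big)(\rho_y)\,dy\\
&-aE^D(\ph|_D)-C .
\end{split}
\end{equation}
Let $m(y)$ be the mean value of $\rho_y$ with respect to the fixed measure
$\om^{n-1}|_D$. It is a continuous concave function of $y$. Fix $\eps>0$; from now
on $C$ may depend on $\eps$. We estimate the three terms in \eqref{three} that
follow $\sigma J(\ph)$.

Since $\F'_a(x)=0$, the slope of $M$ with respect to $(\Om_x,[\gamma])$ equals $c$.
So the first term is $J^x_\gamma(\psi_x)$, and by (2) and Lemma \ref{jnef} it is at
least $-\eps J^x(\psi_x)-C$.

For the second, write $\mu_y=\mu(D;\Om_y,[\gamma])$ and drop the superscripts $D,y$.
Then
\[
(E_\gamma-cE)(\rho_y)=J_\gamma(\rho_y)-(\mu_y-c)J(\rho_y)
+(\mu_y-c)\int_D\rho_y\,\frac{\om_y^{n-1}}{(n-1)!}.
\]
By (3), Lemma \ref{jnef} and \eqref{aubin} in dimension $n-1$,
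\[
J_\gamma=J_{\gamma-\delta\om_y}+\delta J_{\om_y}\geq
-\eps J-C+\frac{\delta}{n-1}J\geq(\mu_y-c)J-\eps J-C .
\]
The integral over $D$ differs from $p(y)m(y)$ by a bounded amount, because both are
within a bounded distance of $p(y)\sup\rho_y$. Using \eqref{derivatives} we obtain
\[
(E_\gamma-cE)(\rho_y)\geq-\F_a''(y)\,m(y)-\eps J(\rho_y)-C .
\]

For the third term, $J\geq0$ on $D$ gives
$-aE^D(\ph|_D)\geq-a\,p(0)m(0)=-\F_a'(0)m(0)$.

The contributions involving $m$ add up to
\[
-\F_a'(0)\,m(0)-\int_0^x\F_a''\,m\,dy=-\int_0^x\F_a\,m''\,dy\geq0 .
\]
Here we used (1) and $\F_a(0)=0$. The computation is for smooth concave $m$, and the
inequality follows in general by uniform approximation.

It remains to control the error terms. As $\psi_y\leq C$ we have $J\leq C-E$ for
$\psi_x$ and for each $\rho_y$. Therefore \eqref{sliceE} gives
\[
J^x(\psi_x)+\int_0^xJ^{D,y}(\rho_y)\,dy\leq C-E(\ph)\leq J(\ph)+C .
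\]
Altogether $\mab\geq(\sigma-\eps)J-C$, and we take $\eps=\sigma/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{cc} and Proposition \ref{necessity} we only need to show that
$\mab$ is coercive when $\F>0$ on $(0,\lambda]$. Put $v(x)=\int_0^xp(y)\,dy$, so that
$\F_a=\F_0+av$. The function $-\F_0/v$ extends continuously to $[0,\lambda]$ with
value $0$ at the origin. Let $a$ be its maximum. Then $0\leq a<1$ and $\F_a\geq0$ on
$[0,\lambda]$.

If $a=0$ then $\F_0''(0)\geq0$, which means $\mu(D;\Om,\chi)\leq c$. Together with
(i) this says that $(\Om,\chi)$ is J-nef. Coercivity follows from Lemmas \ref{jnef}
and \ref{entropy}.

If $a>0$, the maximum is attained at some $x>0$, and $\F_a(x)=0$. We cannot have
$x=\lambda$, since $\F_a'(\lambda)\geq\F_0'(\lambda)>0$ by hypothesis. So
$\F_a'(x)=0$ and $\F_a''(x)\geq0$. By \eqref{derivatives}, with respect to
$(\Om_x,\chi+aD)$ the slope of $M$ equals $c$ and the slope of $D$ is at most $c$.
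By (i) this pair is J-nef, and Proposition \ref{sufficiency} applies.
\end{proof}

\section{Large twists}\label{twists}
\begin{proof}[Proof of Theorem \ref{large}]
If $(\Om',\gamma')$ is close to $(\Om^*,\beta)$, then $\Om'$ lies between
$(1\pm\eps)\Om^*$ and $\gamma'$ lies between $(1\pm\eps)\beta$ in the order defined
by the K\"ahler cone. Hence the ratio $\mu(V;\Om',\gamma')/\mu(V;\Om^*,\beta)$ is
close to $1$, uniformly in $V$.

Let $\lambda$ and $U$ be small and $t$ large. For $y\leq\lambda$ and $0\leq a\leq1$
the pair $(\Om_y,t^{-1}(\chi+aD))$ is then close to $(\Om^*,\beta)$. Also $c/t$ is
close to $\mu(M;\Om^*,\beta)=\mu(D;\Om^*,\beta)$, and $\delta/t$ is close to $0$. So
$\chi+aD$ and $\chi+aD-\delta\Om_y$ are K\"ahler, and the strict inequality in the
definition of a simple wall implies (i) and (ii).

As $\Om\to\Om^*$ and $t\to\infty$, the polynomial $\F_0'/t$ converges. By
\eqref{derivatives} its limit is $\frac12\nu\,p(0)\,y^2+O(y^3)$. We first fix
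$\lambda$ so small that the limit is positive at $\lambda$. Shrinking $U$ and
increasing $t_0$ then gives $\F_0'(\lambda)>0$, that is
$\mu(M;\Om_\lambda,\chi)>c$. All the hypotheses of Theorem \ref{main} now hold.

For the last statement put $G=\F/(t\,p(0))$. Then $G(0)=0$, $G'(0)=1/t$ and
$G''(0)=-e+O(1/t)$. Given $\eta'>0$, we can also arrange that
$|G'''-\nu|\leq\eta'\nu$ on $[0,\lambda]$. So on this interval $G(x)/x$ lies between
the two quadratics
\[
\frac1t-\frac{e+O(1/t)}{2}\,x+\frac{(1\pm\eta')\nu}{6}\,x^2 .
\]
Take $\eta'$ small compared with $\eta$ and $t$ large. If
$e\leq(1-\eta)\sqrt{8\nu/3t}$, the smaller quadratic is positive for all $x>0$. If
$e\geq(1+\eta)\sqrt{8\nu/3t}$, the larger one is negative at
$x=\sqrt{6/(\nu t)}<\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cover}]
The branch divisor is smooth, meets $D$, and is transverse to it. So $D'=f^*D$ is
smooth and connected. We have $K_{M'}=f^*(K_M+t\beta)=f^*\chi$, which is ample. By the
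projection formula, the slope of a subvariety $V\subset M'$ with respect to
pulled-back classes equals that of $f(V)$. Moreover $f(V)=D$ only for $V=D'$. Hence
the hypotheses of Theorem \ref{main} hold for $(M',f^*\Om,D')$ with zero twist, and
the slope polynomial of $D'$ is $2\F$.
\end{proof}

\section{Holomorphic submersions}\label{submersions}
We keep the notation of Theorem \ref{adiabatic} and omit $\pi^*$. The hyperbolic
metrics on the fibres define a metric on $K_{X/B}$. Its curvature $\kappa$ restricts
on each fibre to the hyperbolic form of area $d$, and it is semipositive on $X$
\cite{W}. Choose $\om_X\in\Om_X$ with the same fibrewise restrictions as $\kappa$. The
$\om_X$-orthogonal complement of the fibres is a horizontal distribution, and we write
$\kappa_H$ for the horizontal part of $\kappa$. Fine's form $\alpha$ is the fibrewise
mean of $\kappa_H$. Splitting $\kappa\wedge\om_X$ and $\om_X^2$ into types gives
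$d\,\alpha=\pi_*(\kappa\wedge\om_X)-\frac12\pi_*\om_X^2$. By \eqref{normalisation},
\begin{equation}\label{alphaclass}
[\alpha]=d^{-1}\pi_*(K_{X/B}\cdot\Om_X).
\end{equation}

We need to lift J-positivity from the base.

\begin{lemma}\label{lift}
Let $Z$ be $B$ or $D$, and let $Y=\pi^{-1}(Z)$. Let $(\Om',\xi)$ range over a compact
set of pairs of K\"ahler classes on $Z$ for which $(\Om',\xi+[\alpha])$ is J-positive.
Given $C>0$ there is $r_0$ such that
\[
(\Om_X+r\Om',\;K_{X/B}+\xi-\delta\Om_X)
\]
is J-positive on $Y$ whenever $r\geq r_0$ and $|\delta|\leq C/r$.
\end{lemma}
\begin{proof}
Represent $\xi$ by a K\"ahler form, denoted by the same letter. By Theorem
\ref{gaochen} there is $\om_Z\in\Om'$ with $\Lambda_{\om_Z}(\xi+\alpha)$ constant.
These choices can be made continuously, locally in the parameters, so all estimates
below are uniform. The function $\Lambda_{\om_Z}(\kappa_H-\alpha)$ has mean zero on
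each fibre. So it equals $\Delta_Vf$ for a smooth function $f$ on $Y$, where $\Delta_V$
is the fibrewise trace of $dd^c$. Put
\[
\om_r=\om_X+r\om_Z+r^{-1}dd^cf,\qquad\gamma=\kappa+\xi-\delta\om_X .
\]
In the vertical--horizontal splitting, the inverse of $\om_r$ has vertical block
$1-r^{-1}\Delta_Vf$ and horizontal block $r^{-1}\om_Z^{-1}$, and all remaining terms
are $O(r^{-2})$. Therefore
\[
\Lambda_{\om_r}\gamma=1-\delta+r^{-1}\Lambda_{\om_Z}(\xi+\alpha)+O(r^{-2}).
\]
The right hand side is constant up to $O(r^{-2})$, and its average is the slope
$\mu(Y)$. Since $\kappa+\xi$ is K\"ahler, $\gamma\geq\eps_0r^{-1}\om_r$ for some
$\eps_0>0$. So the trace of $\gamma$ on any proper subspace of a tangent space is at
most $\mu(Y)-\eps_0r^{-1}+O(r^{-2})$. Integrating over a subvariety gives the same
bound for its slope.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adiabatic}]
By (b) the classes $\chi$, $\chi+D$ and $K_X$ are K\"ahler, and $c>0$. By (a) the class
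$\Om_{x_*}$ is K\"ahler; fix $\lambda>x_*$ with $\Om_\lambda$ K\"ahler. Since
$\F'(0)>0$ we have $\F(x)=kx(x-x_*)^2$ with $k>0$. As $6k=-cD^2$, it follows that
$D^2<0$.

Let $\widetilde D=\pi^{-1}(D)$ and $L_y=\Om_X+r\Om_y$. From \eqref{normalisation} and
\eqref{alphaclass},
\begin{align*}
L_y^3&=3dr^2\,\Om_y^2+\Om_X^3,\\
(K_X+a\widetilde D)\cdot L_y^2&=dr^2\,\Om_y^2+2dr\,(\chi+aD)\cdot\Om_y
+K_{X/B}\cdot\Om_X^2 .
\end{align*}
Hence $\mu(X;L_0,K_X)=1+c_r/r$, where
\[
c_r=\frac{2\chi\cdot\Om+\Theta/(3dr)}{\Om^2+\Om_X^3/(3dr^2)} .
\]
So $c_r\to c$, and $c_r-c$ has the sign of $\Theta-c\,\Om_X^3/r$. It is enough to prove
that, for large $r$, the class $L_0$ contains a cscK metric exactly when $c_r>c$.

Let $\F^X_a$ be the untwisted polynomials of $(X,L_0,\widetilde D)$, and put
$v(y)=\frac12(\Om^2-\Om_y^2)$. The formulae above give
\begin{equation}\label{total}
\F^X_a(ry)=dr^2\Big(\F_a(y)+(c_r-c)\int_0^yv(z)\,dz\Big).
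\end{equation}
If $c_r\leq c$ then $\F^X_1(rx_*)\leq0$, and there is no cscK metric by Theorem
\ref{cc} and Proposition \ref{necessity}.

Suppose that $c_r>c$. Let $a_r$ be the maximum of $-\F^X_0(ry)/(dr^2v(y))$ on
$[0,\lambda]$, attained at $y_r$. These functions converge uniformly to $1-\F/v$, whose
maximum is $1$ and is attained only at $x_*$. So $a_r\to1$ and $y_r\to x_*$. By
\eqref{total} we also have $a_r<1$. For large $r$ the class $K_X+a_r\widetilde D$ is
K\"ahler, and condition (1) of Proposition \ref{sufficiency} holds on $X$ with $a=a_r$
and $x=ry_r$.

Since $\F'(x_*)=0$, the slope of $B$ with respect to $(\Om_{x_*},\chi+D)$ is $c$. By (a)
this pair is J-positive, and then so are all nearby pairs. Lemma \ref{lift} with $Z=B$,
$\Om'=\Om_{y_r}$, $\xi=K_B+a_rD$ and $\delta=0$ gives condition (2).

For condition (3) we compute
\[
\mu(\widetilde D;L_y,K_X+a_r\widetilde D)=1+\frac{(\chi+a_rD)\cdot D}{r\,\Om_y\cdot D}.
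\]
So the number $\delta$ in that condition is $O(1/r)$, and
\[
r\delta\,\Om_y\cdot D=2\max\{(\chi+a_rD-c_r\Om_y)\cdot D,\,0\}.
\]
As $D^2<0$, the right hand side is largest at $y=0$. By (b), the degree on $D$ of
$\xi=K_B+a_rD-r\delta\,\Om_y$ is therefore bounded below by a positive constant. On a
curve every pair of K\"ahler classes is J-positive, and
\[
K_X+a_r\widetilde D-\delta L_y=K_{X/B}+\xi-\delta\Om_X .
\]
So Lemma \ref{lift} with $Z=D$ gives condition (3). Proposition \ref{sufficiency} and
Theorem \ref{cc} now produce the cscK metric.
\end{proof}

\section{Examples}
\subsection{Blow-ups.}\label{blowups}
Let $Y$ be any compact K\"ahler manifold of dimension $n$ with a K\"ahler class $L$. Let
$M$ be its blow-up along a connected submanifold $Z$ of codimension $q\geq2$, with
exceptional divisor $D$. For small $\eps>0$ put
\[
\beta=L-\eps D,\qquad\Om(b)=L-\eps bD .
\]

\begin{lemma}
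For all small $\eps$ there is $b$, close to $(q-1)/q$, such that $\Om(b)$ lies on a
simple wall for $(\beta,D)$.
\end{lemma}
\begin{proof}
Let $b$ vary in a small interval around $(q-1)/q$, contained in $(0,1)$. Slopes are
taken with respect to $(\Om(b),\beta)$. Clearly $\mu(M)=n+O(\eps)$. If $V\not\subset D$
has dimension $k<n$, then $\beta=\Om(b)-\eps(1-b)D$ gives $\mu(V)\leq k\leq n-1$.

On the projective bundle $D\to Z$, represent $\beta$ and $\Om(b)$ by $\om_Z+\eps\zeta$
and $\om_Z+\eps b\zeta$. Here $\om_Z\in L|_Z$ is K\"ahler and $\zeta\in-D|_D$ is positive
on the fibres. The eigenvalues of the first form with respect to the second are $1/b$,
with multiplicity $q-1$, and $1+O(\eps)$, with multiplicity $n-q$. Hence
\[
\mu(D)=\frac{q-1}{b}+n-q+O(\eps),\qquad
\mu(V)\leq\mu(D)-1+O(\eps)\quad\text{for }V\subsetneq D .
\]
By continuity $\mu(D)=\mu(M)$ for some $b$ close to $(q-1)/q$. Finally, $\mu(D)$ is a
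rational function of $(b,\eps)$ which is regular at $\eps=0$. So
$\partial_b\mu(D)=-(q-1)/b^2+O(\eps)<0$, and $\nu>0$.
\end{proof}

Theorem \ref{large} applies to all these manifolds, whatever the normal bundle of $Z$.
If $Y$ is projective we can take $L$ and $\eps$ rational and rescale $\beta$ to be
integral. Corollary \ref{cover} then gives, in every dimension, canonically polarised
manifolds on which slope stability decides the existence of cscK metrics across a wall.

\subsection{A product of three curves.}\label{curves}
We prove Corollary \ref{question}. Obstructed classes on products of curves were first
found by Ross \cite{R}.

Let $C'$ have genus $2$ and let $C\to C'$ be a double cover with $20$ branch points, so
that $C$ has genus $13$. Let $D\subset B=C\times C'$ be the graph. Then
\[
D^2=-4,\qquad(K_B+D)\cdot D=24,
\]
and both $K_B$ and $K_B+D$ are ample. Let $\Sigma\subset B$ be a smooth ample curve,
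$d=\deg K_\Sigma$, and $X=B\times\Sigma$.

\subsubsection{The relative class}
Pull back the diagonals of $C\times C$ and $C'\times C'$ to $X$, and let $\Gamma$ be the
sum of their K\"unneth components in $H^1(B)\otimes H^1(\Sigma)$. This is a rational
$(1,1)$-class. For a small rational number $\tau>0$ put
\[
A=-\frac{\tau^2}{2d}\,\pi_*\Gamma^2,\qquad\Om_X=K_\Sigma+\tau\Gamma+A .
\]
For degree reasons $K_\Sigma^2$, $K_\Sigma\cdot\Gamma$ and $\Gamma^3$ vanish. So
\eqref{normalisation} holds, $[\alpha]=A$ by \eqref{alphaclass}, and
\[
K_{X/B}\cdot\Om_X^2=dA^2,\qquad\Om_X^3=-3dA^2,\qquad\Theta=6dA^2 .
\]

We claim that $\alpha$ is K\"ahler, so that $\Theta>0$. Here $\kappa$ is pulled back from
$\Sigma$, and in $\om_X$ we may represent $\Gamma$ by its harmonic form. The horizontal
lift of $w\in T^{1,0}B$ is $w+w'$, where $w'$ is the vector field on $\Sigma$ which is
$\kappa$-dual to $-\tau\,\iota_w\Gamma$. Thus $\alpha(w,\bar w)$ is the mean of $|w'|^2$.
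Up to a nonzero constant,
\[
\iota_w\Gamma=\sum_j\sigma_j(w)\,\bar\sigma_j|_\Sigma ,
\]
where the $\sigma_j$ run over orthonormal bases of holomorphic $1$-forms on $C$ and on
$C'$. Their restrictions to $\Sigma$ are linearly independent by the Lefschetz theorem,
and they generate the cotangent bundle of $B$. So $w'\not\equiv0$ for $w\neq0$, which
proves the claim.

\subsubsection{The class on the base}
Put $\chi=K_B+A$ and $G=(\chi+D)\cdot D=24+O(\tau^2)$. For $0\leq b<\frac14\chi\cdot D$ the
class $\Om=\chi+bD$ is K\"ahler, by the Nakai--Moishezon criterion. Write
$l=\Om\cdot D=\chi\cdot D-4b$. Since $\Om^2=\chi\cdot\Om+bl$ and $bl<\chi\cdot\Om$, we have
$1<c\leq2$. The slope polynomial is
\[
\F(x)=lx-\tfrac12(G-cl)\,x^2+\tfrac23\,c\,x^3 .
\]
It has a positive double root exactly when $z=cl$ satisfies $z<G$ and
$(G-z)^2=\frac{32}{3}z$. For $G=24$ this equation has a root in $(12,24)$. So for small
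$\tau$ it has a root with $0<G-z<12$. As $b$ increases through its range, $cl$ passes from
$2\chi\cdot D>G$ to $0$, and we choose $b$ with $cl=z$. Then $\F$ has a double root $x_*>0$,
and hypothesis (b) of Theorem \ref{adiabatic} holds because $24>2(G-z)$.

It remains to check (a). The classes $\Xi_y=c\,\Om_y-\chi-D$ satisfy
\[
\Xi_y\cdot D=\F''(y),\qquad\Xi_y^2=(\chi+D)^2-2c\,\F'(y).
\]
At $y_1=b-1/c$ we have $\Xi_{y_1}=(c-1)\chi$. This class is positive on $D$, and its square
is less than $(\chi+D)^2$. So $\F'(y_1)>0$ and $\F''(y_1)>0$. Now $\F'$ is a convex quadratic
whose larger root is $x_*$, and therefore $y_1>x_*$. It follows that
\[
\Xi_{x_*}=(c-1)\chi+c\,(y_1-x_*)D
\]
has positive coefficients. Its degree on $D$ is $\F''(x_*)>0$, so it is K\"ahler.

By Theorem \ref{adiabatic}, the class $\Om_X+r\pi^*\Om$ contains a cscK metric for all large
$r$. On the other hand $\alpha$ and $\Om_{x_*}$ are K\"ahler and $\F(x_*)=0$. By Theorem
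\ref{cc} and Proposition \ref{necessity}, equation \eqref{twist} has no solution in $\Om$.
\qed

\end{document}
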